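\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Exact Conditions for Generator Identification\\ in Linear SDEs, and Their Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the law of a linear stochastic differential equation (SDE), started at a fixed point, determines its \textbf{generator}. For additive noise, we show that the rank condition of Wang et al.\ is necessary and sufficient with no assumption on eigenvalues. For multiplicative noise, where they gave a sufficient condition, we give a necessary and sufficient one for every state dimension $d$ and noise dimension $m$. We then settle how far this condition can be simplified. Identifiability can be characterized by rank conditions if and only if $m=1$, $d\leqslant 2$, or $(d,m)=(3,2)$, and we give the rank conditions in these cases. Deciding identifiability takes polynomial time for $m=1$, is coNP-hard for $m=2$, and is complete for the universal theory of the reals for every fixed $m\geqslant 3$. Examples illustrate the geometry of the conditions and their consequences for interventions.
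\end{abstract}

\section{Introduction}

Linear stochastic differential equations (SDEs) are standard models of noisy dynamics, from asset prices to gene expression. When such a model is used to predict the effect of an intervention, the relevant object is its generator \cite{hansen}. It is therefore important to know when observations determine the generator.

Let $W=(W_1,\ldots,W_m)^\top$ be a standard Brownian motion and fix $x_0\in\R^d$, where $d,m\geqslant1$. We study two classes of equations.
\begin{enumerate}
\item Additive noise, with $A\in\R^{d\times d}$ and $G\in\R^{d\times m}$:
\begin{equation}\label{eq:add}
dX_t=AX_t\,dt+G\,dW_t,\qquad X_0=x_0.
\end{equation}
\item Multiplicative noise, with $A,G_1,\ldots,G_m\in\R^{d\times d}$:
\begin{equation}\label{eq:mult}
dX_t=AX_t\,dt+\textstyle\sum_{k=1}^mG_kX_t\,dW_{k,t},\qquad X_0=x_0.
\end{equation}
\end{enumerate}

Wang, Geng, Huang, Huang and Gong \cite{wang} asked when the law of the solution determines the generator. For \eqref{eq:add}, they found a rank condition that is necessary and sufficient if $A$ has distinct eigenvalues. For \eqref{eq:mult}, they used the first two moments to obtain a pair of rank conditions that are sufficient but not necessary. These conditions hold for almost all parameters. They can fail for structured models, such as those with a conserved quantity, and then they give no answer. To our knowledge, no exact condition for \eqref{eq:mult} has been given since.

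Our approach uses the polynomials that vanish along the solution in place of its moments. These polynomials form a prime ideal, whose linear and quadratic forms can be computed by linear algebra. The linear forms describe the ambiguity in the drift. The quadratic forms describe the possible ambiguity in the diffusion, and whether this ambiguity occurs is a question about sums of $m$ squares.

We obtain necessary and sufficient conditions for both classes, with no assumption on the parameters (Theorems~\ref{thm:add} and~\ref{thm:mult}). The additive case is elementary. In the multiplicative case, one would like the exact condition to be a rank test too. Our main contribution is to find this test whenever it exists, to prove that it does not exist otherwise, and to show that the general problem is intractable from $m=2$ onwards (Theorems~\ref{thm:explicit}--\ref{thm:complexity}). Table~\ref{tab} summarizes these results.

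\begin{table}[ht]
\centering
\caption{Identifiability for the SDE \eqref{eq:mult}. Here B1 is the necessary rank condition of Theorem~\ref{thm:mult}.}\label{tab}
\smallskip
\begin{tabular}{llll}
\toprule
 & Generators with the same law, under B1 & A rank criterion exists & Deciding identifiability\\
\midrule
$m=1$ & exactly one & for all $d$ & polynomial time\\
$m=2$ & finitely many & iff $d\leqslant3$ & coNP-hard\\
$m\geqslant3$ & possibly infinitely many & iff $d\leqslant2$ & $\forall\R$-complete\\
\bottomrule
\end{tabular}
\end{table}

\section{Background knowledge}

\subsection{Linear SDEs and their generators}

Both classes have the form
\begin{equation}\label{eq:general}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0,
\end{equation}
with Lipschitz coefficients. With $c=\sigma\sigma^\top$, the generator is
\[
\cL f=b^\top\nabla f+\tfrac12\tr(c\,\nabla^2f).
\]
Two generators are equal exactly when their coefficients $(b,c)$ agree on all of $\R^d$. In both classes $b(x)=Ax$. We have $c(x)=GG^\top$ for \eqref{eq:add}, and $c(x)=\sum_kG_kxx^\top G_k^\top$ for \eqref{eq:mult}. The following notion of identifiability is that of \cite{wang}.

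\begin{definition}
Fix an SDE of the form \eqref{eq:add} or \eqref{eq:mult}. Another SDE of the same form, with the same $d$, $m$ and $x_0$, is \emph{compatible} with it if the two solutions have the same law on $C([0,\infty),\R^d)$. We then also call its generator compatible. The generator is \emph{identifiable from $x_0$} if there is only one compatible generator.
\end{definition}

Tildes mark the coefficients of the second SDE. We write $\Sym^d$ for the real symmetric $d\times d$ matrices, with inner product $\tr(PQ)$.

\subsection{Causal interpretation of SDEs}

In the framework of Hansen and Sokol \cite{hansen}, an intervention deletes the equation for one coordinate and substitutes a Lipschitz function of the other coordinates for it in the remaining equations. By \cite[Theorem 5.3]{hansen}, equations of the form \eqref{eq:general} with the same generator and initial state have the same post-intervention distributions. Identifiability of the generator therefore makes these distributions identifiable. We use this fact only as motivation.

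\section{Main results}

We begin with two lemmas, then state the identifiability conditions, and finally address their optimality. Proofs are in Appendix~\ref{app}.

\subsection{Prerequisites}

The first lemma is a standard consequence of the martingale problem.

\begin{lemma}\label{lem:law}
Let $X$ and $\tilde X$ solve equations of the form \eqref{eq:general}, with Lipschitz coefficients and the same initial state. They have the same law if and only if, almost surely,
\begin{equation}\label{eq:along}
\tilde b(X_t)=b(X_t)\quad\text{and}\quad\tilde c(X_t)=c(X_t)\qquad\text{for all }t\geqslant0.
\end{equation}
\end{lemma}

For the solution $X$ of \eqref{eq:mult}, this leads us to the ideal
\[
\cI:=\{p\in\C[x_1,\ldots,x_d]:\ \text{almost surely, }p(X_t)=0\text{ for all }t\geqslant0\}.
\]
To describe it, put $D_kp:=(G_kx)^\top\nabla p$, and define linear maps on $\Sym^d$ by
\[
\mathcal A(P):=AP+PA^\top+\textstyle\sum_kG_kPG_k^\top,\qquad
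\mathcal G_k(P):=G_kP+PG_k^\top.
\]

\begin{definition}
Let $\cV$ be the smallest subspace of $\R^d$ that contains $x_0$ and is invariant under $A,G_1,\ldots,G_m$. Let $\cU$ be the smallest subspace of $\Sym^d$ that contains $x_0x_0^\top$ and is invariant under $\mathcal A,\mathcal G_1,\ldots,\mathcal G_m$.
\end{definition}

Thus $\dim\cV$ is the rank of the matrix with columns $M_1\cdots M_jx_0$, where $0\leqslant j<d$ and $M_i\in\{A,G_1,\ldots,G_m\}$. Likewise, $\dim\cU$ is the rank of a matrix whose entries are polynomials in the parameters.

\begin{lemma}\label{lem:ideal}
For the SDE \eqref{eq:mult}, the following hold.
\begin{enumerate}
\item[\textnormal{(a)}] A polynomial $p$ is in $\cI$ if and only if $(Dp)(x_0)=0$ for every finite product $D$ of the operators $\cL,D_1,\ldots,D_m$, including the empty product.
\item[\textnormal{(b)}] For $u\in\R^d$, we have $u^\top x\in\cI$ if and only if $u\in\cV^\perp$. For $Q\in\Sym^d$, we have $x^\top Qx\in\cI$ if and only if $Q\in\cU^\perp$.
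\item[\textnormal{(c)}] The ideal $\cI$ is prime.
\item[\textnormal{(d)}] If $\cV=\R^d$, then every nonzero $Q\in\cU^\perp$ has rank at least $3$.
\end{enumerate}
\end{lemma}

See Appendices~\ref{app:law} and~\ref{app:ideal} for the proofs. Geometrically, $\cV$ is the linear span of the states that the process visits, and $\cU^\perp$ lists the quadratic cones that contain these states. Part (c) says that the smallest algebraic set containing them is irreducible.

\subsection{The exact condition for additive noise}

\begin{theorem}\label{thm:add}
For arbitrary $x_0$, $A$ and $G$, the generator of the SDE \eqref{eq:add} is identifiable from $x_0$ if and only if
\begin{equation}\label{eq:rankadd}
\rank([x_0|Ax_0|\ldots|A^{d-1}x_0|G|AG|\ldots|A^{d-1}G])=d.
\end{equation}
More precisely, $(\tilde A,\tilde G)$ is compatible if and only if $\tilde G\tilde G^\top=GG^\top$ and $\tilde A-A$ annihilates the columns of the matrix in \eqref{eq:rankadd}.
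\end{theorem}

The proof is in Appendix~\ref{app:add}. Since $G$ and $GG^\top$ have the same column space, \eqref{eq:rankadd} is the condition of \cite[Theorem 3.4]{wang}. The discussion after that theorem states that the condition is no longer necessary when $A$ has repeated eigenvalues. Theorem~\ref{thm:add} shows that it remains necessary.

\subsection{The exact condition for multiplicative noise}

Let $Q_1,\ldots,Q_\rho$ be a basis of $\cU^\perp$, where $\rho=0$ is allowed.

\begin{theorem}\label{thm:mult}
For arbitrary parameters, the generator of the SDE \eqref{eq:mult} is identifiable from $x_0$ if and only if both of the following hold:
\begin{enumerate}
\item[\textnormal{B1}] $\dim\cV=d$.
\item[\textnormal{B2}] The only $S_1,\ldots,S_\rho\in\Sym^d$ for which
\begin{equation}\label{eq:biform}
\sum_{k=1}^m(y^\top G_kx)^2+\sum_{j=1}^\rho(x^\top Q_jx)(y^\top S_jy)
\end{equation}
is a sum of $m$ squares of real bilinear forms in $(x,y)$ are $S_1=\cdots=S_\rho=0$.
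\end{enumerate}
Moreover, \textnormal{B1} holds if and only if all compatible SDEs have the same $A$, and \textnormal{B2} holds if and only if they all have the same $c$.
\end{theorem}

\begin{corollary}\label{cor}
Condition \textnormal{B2} holds if every nonzero $Q\in\cU^\perp$ has more than $m$ positive or more than $m$ negative eigenvalues. If $\cU=\Sym^d$, then both \textnormal{B1} and \textnormal{B2} hold.
\end{corollary}

Both statements are proved in Appendix~\ref{app:mult}. Eigenvalues are always counted with multiplicity. For comparison, \cite[Theorem 3.5]{wang} requires that the vectors $A^jx_0$ span $\R^d$ (condition A1) and that the matrices $\mathcal A^j(x_0x_0^\top)$ span $\Sym^d$ (condition A2). Condition A2 already gives $\cU=\Sym^d$, so A1 is redundant.

\medskip\noindent\textbf{Remark.}
The form \eqref{eq:biform} is a sum of $m$ bilinear squares exactly when it equals $(x\otimes y)^\top C(x\otimes y)$ for some $C\succeq0$ of rank at most $m$. For $m\geqslant d^2$ the rank constraint is void. Condition B2 then says that the entries of the $S_j$ vanish on the feasible set of a semidefinite program. After appending zero matrices $G_k$, this also covers the case in which the number of Brownian motions is unknown.

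\medskip
We next make B2 explicit in low dimensions. Define $\Gamma\in\Sym^m$ by
\[
\Gamma_{kl}:=\tfrac1{18}\big(5\tr(G_k)\tr(G_l)-9\tr(G_kG_l)\big).
\]

\begin{theorem}\label{thm:explicit}
Consider the SDE \eqref{eq:mult}.
\begin{enumerate}
\item[\textnormal{(a)}] If $m=1$ or $d\leqslant2$, the generator is identifiable from $x_0$ if and only if \textnormal{B1} holds.
\item[\textnormal{(b)}] Let $d=3$ and $m\geqslant2$, and assume \textnormal{B1}. Then $\dim\cU\in\{5,6\}$. The generator fails to be identifiable if and only if $\dim\cU=5$ and either
\begin{itemize}
\item $m=2$ and $\Gamma$ is a nonzero multiple of the identity, or
\item $m\geqslant3$ and $\Gamma$ has two positive or two negative eigenvalues.
\end{itemize}
\item[\textnormal{(c)}] If $m=2$, the set of compatible generators is finite if and only if \textnormal{B1} holds. For every $m\geqslant3$, there is a system that satisfies \textnormal{B1} and has infinitely many compatible generators.
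\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:explicit}. In geometric terms, with one Brownian motion or in the plane, the only obstruction is confinement to a proper linear subspace. In dimension three a second obstruction appears. The process may be confined to a quadratic cone on which two different noise structures have the same covariance.

\subsection{Optimality of the condition for multiplicative noise}

Unlike \eqref{eq:rankadd} and B1, condition B2 contains a quantifier. The next two theorems show that it cannot in general be replaced by a rank test, nor by any efficient test unless $\mathrm P=\mathrm{NP}$.

\begin{definition}
A \emph{rank criterion} for the dimensions $(d,m)$ is a finite Boolean combination of statements $\rank(M)=j$, where each $M$ is a matrix, of any size, whose entries are real polynomials in $(x_0,A,G_1,\ldots,G_m)$.
\end{definition}

Conditions A1, A2 and B1 are rank criteria, and so is any polynomial equation.

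\begin{theorem}\label{thm:rank}
A rank criterion that is necessary and sufficient for identifiability of the generator of the SDE \eqref{eq:mult} exists if and only if $m=1$, $d\leqslant2$, or $(d,m)=(3,2)$.
\end{theorem}

The class $\exists\R$ consists of the problems that reduce in polynomial time to deciding whether a system of polynomial equations and inequalities with integer coefficients has a real solution. Their complements form the class $\forall\R$, which contains coNP. Let $\mathrm{ID}_m$ be the following problem: given $d$ and rational $x_0,A,G_1,\ldots,G_m$ in binary, decide whether the generator of \eqref{eq:mult} is identifiable from $x_0$.

\begin{theorem}\label{thm:complexity}
The problem $\mathrm{ID}_1$ is solvable in polynomial time. The problem $\mathrm{ID}_2$ is \textnormal{coNP}-hard and lies in $\forall\R$. For every fixed $m\geqslant3$, the problem $\mathrm{ID}_m$ is $\forall\R$-complete. The hardness statements hold even for systems that satisfy \textnormal{B1}, have diagonal $A$, and have a Gaussian solution.
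\end{theorem}

The proofs are in Appendices~\ref{app:rank} and~\ref{app:complexity}. They rest on a construction, given in Appendix~\ref{app:encoding}, of an SDE whose compatible generators correspond to the representations of a given polynomial as a sum of squares from a given subspace. For $m\geqslant3$, an interpolation lemma on the sphere then encodes planar linkages as sums of three squares.

\section{Examples}

\textbf{Condition B1 alone does not suffice.} Let $d=3$, and define $J,K_1,K_2$ by
\begin{equation}\label{eq:JK}
Jx=(0,-x_3,x_2)^\top,\qquad K_1x=(x_2,x_1,0)^\top,\qquad K_2x=(x_3,0,x_1)^\top.
\end{equation}
Put $Q=\diag(1,-1,-1)$ and $q(x)=x^\top Qx$. Comparing entries gives
\begin{equation}\label{eq:cone}
xx^\top+Jxx^\top J^\top-K_1xx^\top K_1^\top-K_2xx^\top K_2^\top=q(x)\,Q.
\end{equation}
Take $x_0=(1,1,0)^\top$, $A=\diag(1,\frac12,\frac12)$ and $(G_1,G_2)=(K_1,K_2)$. The vectors $x_0,Ax_0,K_2x_0$ are independent, so B1 holds. Also $\cL q=D_1q=D_2q=0$ and $q(x_0)=0$, so the process stays on the cone $q=0$. By \eqref{eq:cone} and Lemma~\ref{lem:law}, the system with the same drift and $(\tilde G_1,\tilde G_2)=(I,J)$ has the same law and a different generator.

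The difference matters for causal inference. If the first coordinate is set to zero, the other two become deterministic in the first system and remain random in the second. By Theorem~\ref{thm:explicit}(a), no such example exists with smaller $d$ or $m$.

\medskip\noindent\textbf{Conditions A1 and A2 are not necessary.} The simulations in \cite{wang} use two planar systems with multiplicative noise that are labelled unidentifiable. The first violates A1 and has $x_0=(1,1)^\top$ and $G_1x_0=(-0.25,-0.51)^\top$. The second violates A2 and has $x_0=(1,-1)^\top$ and $Ax_0=(3,-1)^\top$. Both satisfy B1, so both generators are identifiable by Theorem~\ref{thm:explicit}(a). For the first system, this confirms a numerical observation made in \cite{wang}.

\section{Related work}

The closest work is \cite{wang}, from which we take the problem, the additive rank condition and the operator $\mathcal A$. For linear ODEs, Stanhope et al.\ \cite{stanhope} characterized identifiability from one trajectory by the absence of confinement to a proper subspace. Guan et al.\ \cite{guan} study linear SDEs with additive noise when only temporal marginals are observed, and characterize the initial distributions that make all parameters identifiable. Xing et al.\ \cite{xing} estimate discrete-time systems with multiplicative noise using designed inputs. Zubia and Jansen \cite{zubia} prove $\forall\R$-completeness and coNP-hardness results for the identification of hidden Markov models.

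Several of our tools have a history. The spaces $\cV$ and $\cU$ are reachability spaces in the sense of bilinear realization theory \cite{dalessandro}, and the use of flows in the proof of Lemma~\ref{lem:ideal} is modelled on the support theorem \cite{stroock}. Larsson and Pulido \cite{larsson} relate diffusion matrices to sums of squares of bilinear forms in their study of polynomial diffusions on balls and spheres. The description of sums of squares by Gram matrices is due to Choi, Lam and Reznick \cite{clr}; see \cite{chua} for a survey. Our reduction for $m=2$ uses the root-flipping ambiguity of phase retrieval, where related NP-hardness is known \cite{sahinoglou}. Our reduction for $m\geqslant3$ starts from Schaefer's theorem on linkages \cite{schaefer}; see also \cite{abel}.

\section{Conclusion and discussion}

We have characterized generator identifiability for linear SDEs with additive or multiplicative noise, for all values of the parameters. With additive noise, one rank condition always decides the question. With multiplicative noise, one rank condition decides whether the drift is identifiable, while rank conditions decide identifiability of the generator only in the dimensions listed in Theorem~\ref{thm:rank}.

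Two limitations remain. For $m=2$ we have not determined the exact complexity class: we prove coNP-hardness and membership in $\forall\R$. Also, our results concern the exact law of the process. They do not bound the error of an estimator based on finitely many discretely observed trajectories.

\appendix
\section{Detailed proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:law}}\label{app:law}

\begin{proof}
Under the law of $X$, the coordinate process $\xi$ on path space is a continuous semimartingale with finite-variation part $\int_0^tb(\xi_s)\,ds$ and quadratic variation $\int_0^tc(\xi_s)\,ds$. If the laws agree, the same is true with $\tilde b$ and $\tilde c$. Both processes are unique and the integrands are continuous, so \eqref{eq:along} follows.

Conversely, under \eqref{eq:along}, It\^o's formula shows that $f(X_t)-\int_0^t(\tilde\cL f)(X_s)\,ds$ is a local martingale for every $f\in C^2(\R^d)$. Hence the law of $X$ solves the martingale problem for $\tilde\cL$ started at $x_0$. For Lipschitz $\tilde b$ and $\tilde\sigma$, this problem has a unique solution \cite[Sections 5.2--5.4]{ks}, which is the law of $\tilde X$.
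\end{proof}

\subsection{Proof of Lemma \ref{lem:ideal}}\label{app:ideal}

\begin{proof}
\textbf{(a)} Let $\cI'$ be the space of polynomials that satisfy the stated condition. It\^o's formula gives
\begin{equation}\label{eq:ito}
dp(X_t)=(\cL p)(X_t)\,dt+\textstyle\sum_k(D_kp)(X_t)\,dW_{k,t}.
\end{equation}
If $p\in\cI$, then the drift and the quadratic variation of the real and imaginary parts of $p(X_t)$ vanish. By continuity, $\cL p$ and all $D_kp$ belong to $\cI$. Iterating and evaluating at $t=0$ gives $\cI\subseteq\cI'$.

Conversely, the operators do not increase degree. The elements of $\cI'$ of degree at most $n$ therefore form a finite-dimensional invariant space. Let $p_1,\ldots,p_N$ be a basis of it. By \eqref{eq:ito}, the vector $(p_i(X_t))_i$ solves a homogeneous linear SDE with initial value zero, so it vanishes identically. Hence $\cI'\subseteq\cI$.

\textbf{(b)} We have $\cL(u^\top x)=u^\top Ax$ and $D_k(u^\top x)=u^\top G_kx$. Similarly,
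\[
\cL(x^\top Qx)=\tr\big(Q\,\mathcal A(xx^\top)\big),\qquad
D_k(x^\top Qx)=\tr\big(Q\,\mathcal G_k(xx^\top)\big).
\]
So the operators act on $u$ and on $Q$ by the adjoints of the maps that define $\cV$ and $\cU$. The claim follows from (a).

\textbf{(c)} Put $G_0:=A-\frac12\sum_{k=1}^mG_k^2$ and $D_0p:=(G_0x)^\top\nabla p$. Then $\cL=D_0+\frac12\sum_{k=1}^mD_k^2$, so (a) also holds with products of $D_0,\ldots,D_m$. For a word $\alpha=(k_1,\ldots,k_n)$ over $\{0,\ldots,m\}$, consider the analytic function
\[
p_\alpha(t_1,\ldots,t_n):=p\big(e^{t_1G_{k_1}}\cdots e^{t_nG_{k_n}}x_0\big)
\]
on $\R^n$. Its partial derivatives at the origin are the numbers $(D_{k_n}^{j_n}\cdots D_{k_1}^{j_1}p)(x_0)$. Hence $p\in\cI$ if and only if $p_\alpha\equiv0$ for all $\alpha$.

Let $p,p'\notin\cI$, and choose $\alpha,\alpha'$ with $p_\alpha\not\equiv0$ and $p'_{\alpha'}\not\equiv0$. Let $\beta$ be the concatenation of $\alpha$ and $\alpha'$. Setting one block of variables to zero shows that $p_\beta\not\equiv0$ and $p'_\beta\not\equiv0$. By analyticity their product is not identically zero, so $pp'\notin\cI$. Clearly $1\notin\cI$.

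\textbf{(d)} If $\cV=\R^d$, then (b), applied to real and imaginary parts, shows that $\cI$ contains no nonzero complex linear form. A quadratic form of rank $1$ or $2$ is a product of two such forms. By (c), it is not in $\cI$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:add}}\label{app:add}

\begin{proof}
By Lemma~\ref{lem:law}, $(\tilde A,\tilde G)$ is compatible if and only if $\tilde G\tilde G^\top=GG^\top$ and every row $u^\top$ of $\tilde A-A$ satisfies $u^\top X_t=0$ for all $t$, almost surely. The variable $u^\top X_t$ has mean $u^\top e^{At}x_0$ and variance $\int_0^t|u^\top e^{As}G|^2ds$. These vanish for all $t$ if and only if $u^\top A^jx_0=0$ and $u^\top A^jG=0$ for all $j\geqslant0$. By the Cayley--Hamilton theorem, it is enough to take $j<d$. This describes the compatible pairs. A nonzero such $u$ exists exactly when \eqref{eq:rankadd} fails.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:mult} and Corollary \ref{cor}}\label{app:mult}

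\begin{proof}[Proof of Theorem \ref{thm:mult}]
By Lemmas~\ref{lem:law} and~\ref{lem:ideal}(b), a second system is compatible if and only if
\begin{equation}\label{eq:class}
(\tilde A-A)\cV=0\quad\text{and}\quad
\tilde c(x)=c(x)+\textstyle\sum_{j=1}^\rho(x^\top Q_jx)S_j
\ \text{ for some }S_1,\ldots,S_\rho\in\Sym^d.
\end{equation}
The first requirement involves only $\tilde A$, and it forces $\tilde A=A$ exactly when B1 holds. The second involves only the $\tilde G_k$. Since $y^\top\tilde c(x)y=\sum_k(y^\top\tilde G_kx)^2$, a tuple $(S_j)$ occurs in \eqref{eq:class} exactly when \eqref{eq:biform} is a sum of $m$ bilinear squares. The $Q_j$ are independent, so $\tilde c=c$ exactly when all $S_j$ vanish.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that \eqref{eq:biform} is a sum of $m$ bilinear squares, and fix $y$. The matrix $\sum_j(y^\top S_jy)Q_j\in\cU^\perp$ is then a difference of two positive semidefinite matrices of rank at most $m$. It has at most $m$ eigenvalues of each sign, so it is zero by hypothesis. As $y$ is arbitrary, all $S_j$ vanish.

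If $\cU=\Sym^d$, then B2 is vacuous. If $u\in\cV^\perp$, then $(u^\top x)^2\in\cI$, so $uu^\top\in\cU^\perp=\{0\}$. This gives B1.
\end{proof}

\subsection{Encoding sums of squares in a linear SDE}\label{app:encoding}

Let $L$ be a space of real polynomials in one variable, given as
\[
L=\Big\{f=\sum_{s=0}^nf_s\tau^s:\ \sum_{s=0}^na_{is}f_s=0\text{ for }i=1,\ldots,N\Big\},
\]
where $N\geqslant0$ and no row $(a_{i0},\ldots,a_{in})$ is zero. For an $\R^r$-valued polynomial $v\in L^r$, define
\[
\mathcal R(v):=\{\tilde v\in L^r:\ |\tilde v(\tau)|=|v(\tau)|\text{ for all }\tau\in\R\}\big/O(r),
\]
where the orthogonal group $O(r)$ acts by constant matrices.

\begin{lemma}\label{lem:encoding}
Let $1\leqslant r\leqslant m$ and $0\ne v\in L^r$. There is an SDE \eqref{eq:mult} whose compatible generators are in bijection with $\mathcal R(v)$. It has dimension
\[
d=n+2+N(2n+1)+m-r,
\]
satisfies \textnormal{B1}, has diagonal $A$, and has a Gaussian solution. Its parameters are affine functions of $v$, and for rational data they can be computed in polynomial time.
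\end{lemma}

\begin{proof}
\textbf{Construction.} Put $h_0=1$ and $\Lambda_0=\{0,\ldots,n\}$. For $1\leqslant i\leqslant N$, put
\[
h_i(\tau)=\tau^{i(2n+1)}\sum_{s=0}^na_{is}\tau^{n-s},\qquad
\Lambda_i=\{i(2n+1)+s:\ 0\leqslant s\leqslant2n,\ s\ne n\}.
\]
The sets $\Lambda_i$ are disjoint; let $\Lambda$ be their union. If $\deg f\leqslant n$ and $i\geqslant1$, the coefficient of $\tau^{i(2n+1)+n}$ in $h_if$ is $\sum_sa_{is}f_s$, and all other exponents of $h_if$ lie in $\Lambda_i$. Therefore, for $\deg f\leqslant n$,
\begin{equation}\label{eq:support}
f\in L\iff\text{all exponents of }h_0f,\ldots,h_Nf\text{ lie in }\Lambda.
\end{equation}
Regard $\R^r$ as the span of $e_1,\ldots,e_r$ in $\R^m$. Define $\R^m$-valued polynomials
\begin{equation}\label{eq:rows}
w_i=h_iv\quad(0\leqslant i\leqslant N),\qquad
w_{N+j}=e_{r+j}\quad(1\leqslant j\leqslant m-r).
\end{equation}
They are linearly independent over $\R$. Indeed, those in the first group are nonzero and have disjoint sets of exponents, and those in the second group use the remaining coordinates. Write $w_i=\sum_{s\in\Lambda}w_{is}\tau^s$. The SDE has state $X=(Z,Y)$, where
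\[
dZ_{s,t}=sZ_{s,t}\,dt,\quad Z_{s,0}=1\quad(s\in\Lambda),\qquad
dY_{i,t}=\sum_{s\in\Lambda}Z_{s,t}\,w_{is}^\top dW_t,\quad Y_{i,0}=0.
\]
This is of the form \eqref{eq:mult}. We have $Z_{s,t}=e^{st}$, and $Y_t$ is a centered Gaussian vector with covariances $\int_0^tw_i(e^u)^\top w_j(e^u)\,du$. By independence of the $w_i$, this covariance matrix is nonsingular for $t>0$. The functions $e^{st}$ are also independent, so no nonzero linear form vanishes along $X$. Thus B1 holds.

\textbf{Compatible systems.} A compatible system has $\tilde A=A$. Each row of its matrix $\tilde\sigma(x)=[\tilde G_1x|\ldots|\tilde G_mx]$ is an $\R^m$-valued linear function of $x=(z,y)$. By Lemma~\ref{lem:law}, the squared norm of this row at $X_t$ is a diagonal entry of $c(X_t)$, which is deterministic. Since $Y_t$ has full support for $t>0$, the row does not depend on $y$. Along the process it is therefore a polynomial in $\tau=e^t$ with exponents in $\Lambda$, and this polynomial determines the row. The rows for $Z$ have norm zero, so they vanish. The rows for $Y$ give polynomials $\tilde w_i$ with
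\begin{equation}\label{eq:gram}
\tilde w_i^\top\tilde w_j=w_i^\top w_j\qquad\text{for all }i,j.
\end{equation}
Conversely, by Lemma~\ref{lem:law}, any polynomials $\tilde w_i$ with exponents in $\Lambda$ that satisfy \eqref{eq:gram} define a compatible system.

A real vector polynomial $w$ satisfies $\deg|w|^2=2\deg w$. So \eqref{eq:gram} makes the $\tilde w_{N+j}$ constant and orthonormal. Applying one constant orthogonal matrix to all $\tilde w_i$ preserves the generator, so we may assume $\tilde w_{N+j}=e_{r+j}$. Then $\tilde v:=\tilde w_0$ takes values in $\R^r$, has degree at most $n$, and satisfies $|\tilde v|=|v|$. For $i\leqslant N$, expanding the square and using \eqref{eq:gram} gives
\[
|\tilde w_i-h_i\tilde v|^2=|w_i-h_iv|^2=0.
\]
Thus $\tilde w_i=h_i\tilde v$, and \eqref{eq:support} gives $\tilde v\in L^r$. Conversely, if $\tilde v\in L^r$ and $|\tilde v|=|v|$, then replacing $v$ by $\tilde v$ in \eqref{eq:rows} gives a solution of \eqref{eq:gram}.

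Finally, the diagonal entry of $\tilde c(z,y)$ that belongs to $Y_0$ is $|\sum_{s=0}^n\tilde v_sz_s|^2$, where the $\tilde v_s$ are the coefficient vectors of $\tilde v$. This entry determines their Gram matrix, and hence determines $\tilde v$ up to $O(r)$. So two choices of $\tilde v$ give the same generator if and only if they lie in the same $O(r)$-orbit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:explicit}}\label{app:explicit}

If B1 fails, then \eqref{eq:class} gives infinitely many compatible drifts. We therefore assume B1 throughout.

\begin{proof}[Proof of \textnormal{(a)}]
By Lemma~\ref{lem:ideal}(d), every nonzero $Q\in\cU^\perp$ has rank at least $3$. For $d\leqslant2$, there is no such $Q$. In general, such a $Q$ has at least two positive or at least two negative eigenvalues. Corollary~\ref{cor} thus gives B2 if $d\leqslant2$ or $m=1$.
\end{proof}

\begin{proof}[Proof of \textnormal{(b)}]
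\textbf{Reduction to a cone.} By Lemma~\ref{lem:ideal}(d), all nonzero elements of $\cU^\perp$ are nonsingular. Every two-dimensional space of real $3\times3$ matrices contains a nonzero singular matrix, because the determinant is continuous and odd. Hence $\dim\cU^\perp\leqslant1$. If $\dim\cU=6$, Corollary~\ref{cor} gives identifiability.

Now let $\cU^\perp=\R Q$ with $Q\ne0$. The matrix $Q$ is nonsingular, and it is indefinite since $x_0^\top Qx_0=0$ and $x_0\ne0$. A linear change of coordinates preserves both identifiability and $\Gamma$. We may therefore assume $Q=\diag(1,-1,-1)$, and we write $q(x)=x^\top Qx$.

By Lemma~\ref{lem:ideal}(a), $D_kq$ is a quadratic form in $\cI$. So $G_k$ belongs to
\[
\mathfrak g:=\{G:\ G^\top Q+QG\in\R Q\}=\R I\oplus\{G:\ QG\text{ is skew-symmetric}\}.
\]
This space has the basis $I,J,K_1,K_2$ from \eqref{eq:JK}. A compatible system has the same ideal $\cI$, so its matrices $\tilde G_k$ also belong to $\mathfrak g$.

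Let the columns of $\gamma\in\R^{4\times m}$ be the coordinates of the $G_k$ in this basis. Put
\[
C=\gamma\gamma^\top,\qquad \Omega=\diag(1,1,-1,-1),\qquad T(x)=[x|Jx|K_1x|K_2x].
\]
Then $c(x)=T(x)CT(x)^\top$, and \eqref{eq:cone} reads $T(x)\Omega T(x)^\top=q(x)Q$. The bilinear form $\frac1{18}(5\tr G\tr G'-9\tr(GG'))$ has matrix $\Omega$ in our basis, so $\Gamma=\gamma^\top\Omega\gamma$.

\textbf{Reduction to one parameter.} For a compatible system, define $\tilde C$ in the same way and let $\Delta=\tilde C-C$. By \eqref{eq:class}, $T(x)\Delta T(x)^\top$ vanishes wherever $q(x)=0$. For $x=(1,\cos\phi,\sin\phi)^\top$ and $y=(a,-b\sin\phi,b\cos\phi)^\top$, we have
\[
T(x)^\top y=(a,\ b,\ a\cos\phi-b\sin\phi,\ a\sin\phi+b\cos\phi)^\top.
\]
So the quadratic form of $\Delta$ vanishes at all $(u,u')\in\R^2\times\R^2$ with $|u|=|u'|$. Replacing $u'$ by $-u'$ shows that the off-diagonal $2\times2$ blocks of $\Delta$ vanish. The diagonal blocks then satisfy $u^\top\Delta_{11}u=-u'^\top\Delta_{22}u'$ for all unit vectors $u,u'$. Hence $\Delta=\mu\Omega$ for some $\mu\in\R$.

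Conversely, if $C+\mu\Omega=\tilde\gamma\tilde\gamma^\top$ with $\tilde\gamma\in\R^{4\times m}$, then $\tilde\gamma$ defines a compatible system with $\tilde c=c+\mu qQ$. Thus identifiability fails if and only if
\begin{equation}\label{eq:pencil}
C+\mu\Omega\succeq0\quad\text{and}\quad\rank(C+\mu\Omega)\leqslant m\qquad\text{for some }\mu\ne0.
\end{equation}

\textbf{Counting eigenvalues.} For $\mu\ne0$, the two Schur complements of
\[
\begin{bmatrix}\mu\Omega&\gamma\\ \gamma^\top&-I_m\end{bmatrix}
\]
are $C+\mu\Omega$ and $-(I_m+\Gamma/\mu)$. Write $n_+,n_-,n_0$ for the numbers of positive, negative and zero eigenvalues. Sylvester's law of inertia gives
\[
m+n_-(C+\mu\Omega)=2+n_+(I_m+\Gamma/\mu),\qquad
n_0(C+\mu\Omega)=n_0(I_m+\Gamma/\mu).
\]
So $C+\mu\Omega\succeq0$ if and only if exactly two eigenvalues of $\Gamma/\mu$ are at most $-1$. Moreover, $\rank(C+\mu\Omega)=4-\dim\ker(\Gamma+\mu I_m)$.

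For $m=2$, it follows that \eqref{eq:pencil} holds exactly when $\Gamma=-\mu I_2$ for some $\mu\ne0$. For $m\geqslant3$, condition \eqref{eq:pencil} requires two nonzero eigenvalues of $\Gamma$ of the same sign. Conversely, let $\lambda_1,\lambda_2$ be such eigenvalues, with $|\lambda_1|\leqslant|\lambda_2|$. There is no third eigenvalue of this sign, because $\Gamma=\gamma^\top\Omega\gamma$. Taking $\mu=-\lambda_1$ makes $C+\mu\Omega$ positive semidefinite of rank at most $3$, which gives \eqref{eq:pencil}.
\end{proof}

\begin{proof}[Proof of \textnormal{(c)}]
The ring $R=\C[x]/\cI$ is an integral domain by Lemma~\ref{lem:ideal}(c). By B1, the complex linear forms embed in $R$. A bar denotes conjugation of coefficients.

We claim that for nonzero $F\in R$, only finitely many pairs of nonzero linear forms $(g,h)$, each taken up to scaling, satisfy $gh\in\C F$. Let $\pi:\C^d\otimes\C^d\to R$ be multiplication of linear forms, and let $M=\pi^{-1}(\C F)$. On $M$, write $\pi(\cdot)=\lambda(\cdot)F$ with $\lambda$ linear. The pairs in question form the intersection of the Segre variety of rank-one tensors with the projective space $\mathbb P(M)$. Since $R$ is a domain, $\lambda$ has no zero on this intersection. A linear form has a zero on every complex projective variety of positive dimension, so the intersection is finite. This proves the claim.

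Let $m=2$. For a compatible system, let $f_j$ and $g_j$ be the components of $(G_1+iG_2)x$ and $(\tilde G_1+i\tilde G_2)x$, respectively. In $R$ we have
\[
g_j\bar g_l+\bar g_jg_l=2c_{jl}=f_j\bar f_l+\bar f_jf_l.
\]
If all $f_j$ vanish, then $g_j\bar g_j=0$ for all $j$, so all $g_j$ vanish. Otherwise fix $j$ with $f_j\ne0$. Then $g_j\bar g_j=f_j\bar f_j\ne0$. By the claim, there are finitely many choices of $g_j$ up to a scalar of modulus one. Multiplying all $g_l$ by such a scalar preserves the generator, so we may take $g_j$ from a finite set. For every $l$, the element $g_l\bar g_j\in R$ is a root of
\[
\xi^2-2c_{jl}\,\xi+c_{jj}c_{ll}.
\]
This polynomial has at most two roots in the domain $R$. As $\bar g_j\ne0$, there are at most two choices for each $g_l$. This proves finiteness.

For $m\geqslant3$, apply Lemma~\ref{lem:encoding} with $n=2$, $N=0$, $r=m$ and $v=(\tau^2+1)e_1$. The polynomials
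\[
\tilde v=\cos\phi\,(\tau^2+1)e_1+\sin\phi\,\big((\tau^2-1)e_2+2\tau e_3\big),\qquad0\leqslant\phi\leqslant\pi/2,
\]
satisfy $|\tilde v|=|v|$. They lie in distinct orbits, since the coefficient of $\tau$ has norm $2\sin\phi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rank}}\label{app:rank}

\begin{proof}
\textbf{Existence.} If $m=1$ or $d\leqslant2$, the criterion is B1. For $(d,m)=(3,2)$, Theorem~\ref{thm:explicit}(b) gives the following criterion: $\dim\cV=3$, and at least one of
\[
\dim\cU=6,\qquad\Gamma_{12}\ne0,\qquad\Gamma_{11}\ne\Gamma_{22},\qquad\Gamma_{11}=0
\]
holds.

\textbf{Non-existence.} A rank criterion is a Boolean combination of polynomial equations, given by minors. If the parameters depend polynomially on $\theta\in\R$, it therefore holds on a finite or a cofinite set of $\theta$. For each remaining pair $(d,m)$, we give such a family for which the set of identifiable $\theta$ is neither.

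First let $d\geqslant4$ and $m\geqslant2$. Apply Lemma~\ref{lem:encoding} with $n=d-2$, $N=0$, $r=m$ and
\[
v=f_\theta e_1,\qquad f_\theta(\tau)=\tau^{n-2}(\tau^2-\theta).
\]
If $\theta\geqslant0$, all roots of $f_\theta$ are real. When $|\tilde v|=|v|$, each component of $\tilde v$ is bounded in modulus by $|f_\theta|$ on $\R$. It is therefore divisible by $f_\theta$, and so is a constant multiple of $f_\theta$. Thus $\mathcal R(v)$ has one element. If $\theta=-\kappa^2<0$, then
\[
\tilde v=\tau^{n-2}\big((\tau^2-\kappa^2)e_1+2\kappa\tau e_2\big)
\]
satisfies $|\tilde v|=|v|$. Its values do not lie on a line, so it gives a second element of $\mathcal R(v)$. The generator is thus identifiable exactly for $\theta\geqslant0$.

Now let $d=3$ and $m\geqslant3$. Take $x_0=(1,1,0)^\top$ and
\[
G_1=I,\qquad G_2=J+\theta K_1,\qquad G_3=\cdots=G_m=0,\qquad A=J+\tfrac12(G_1^2+G_2^2).
\]
In the notation of Appendix~\ref{app:ideal}, $G_0=J$. So $\cV$ contains the independent vectors $x_0,Jx_0,J^2x_0$, and B1 holds. All of $G_0,\ldots,G_m$ lie in $\mathfrak g$, so $D_kq\in\R q$ for $0\leqslant k\leqslant m$. Since $q(x_0)=0$, Lemma~\ref{lem:ideal}(a) gives $q\in\cI$, and so $\dim\cU=5$. Here $\Gamma=\diag(1,1-\theta^2,0,\ldots,0)$. By Theorem~\ref{thm:explicit}(b), the generator is identifiable exactly for $|\theta|\geqslant1$.
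\end{proof}

\subsection{Proof of Theorem \ref{thm:complexity}}\label{app:complexity}

We need an interpolation lemma. For an integer $\ell\geqslant2$, put
\[
\omega(\tau)=\prod_{j=1}^\ell(\tau-j),\qquad
\omega_j(\tau)=\frac{\omega(\tau)}{\tau-j},\qquad
\nu=\sum_{j=1}^\ell\omega_j^2.
\]
The polynomial $\nu$ has degree $2\ell-2$, is positive on $\R$, and satisfies $\nu(j)=\omega_j(j)^2$.

\begin{lemma}\label{lem:sphere}
For any unit vectors $u_1,\ldots,u_\ell\in\R^3$, there is an $\R^3$-valued polynomial $w$ of degree at most $2\ell-2$ such that
\[
|w(\tau)|=\nu(\tau)\quad(\tau\in\R),\qquad w(j)=\nu(j)u_j\quad(1\leqslant j\leqslant\ell).
\]
If $u_1=\cdots=u_\ell=u$, then $w=\nu u$ is the only such polynomial.
\end{lemma}

\begin{proof}
The Hopf map $H:\C^2\to\R^3$, given by
\[
H(a,b)=\big(|a|^2-|b|^2,\ 2\operatorname{Re}(a\bar b),\ 2\operatorname{Im}(a\bar b)\big),
\]
is a real quadratic map. It satisfies $|H(\psi)|=|\psi|^2$ and $H(\lambda\psi)=|\lambda|^2H(\psi)$ for $\lambda\in\C$, and it maps the unit sphere onto the unit sphere. The set of $(\psi_1,\ldots,\psi_\ell)$ with $H(\psi_j)=u_j$ for all $j$ is therefore nonempty and compact. Choose a point of it that maximizes
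\[
\Phi=\sum_{j<k}\frac{\operatorname{Im}(\psi_k^*\psi_j)}{j-k}.
\]
Each summand is unchanged when $j$ and $k$ are exchanged. Replacing one $\psi_j$ by $e^{i\phi}\psi_j$ preserves the constraints. Differentiating $\Phi$ at $\phi=0$ thus gives
\begin{equation}\label{eq:critical}
\sum_{k\ne j}\frac{\operatorname{Re}(\psi_k^*\psi_j)}{j-k}=0\qquad(1\leqslant j\leqslant\ell).
\end{equation}
Put $\Psi(\tau)=\sum_j\omega_j(\tau)\psi_j$. For $j\ne k$ we have $\omega_j\omega_k=\omega\,(\omega_j-\omega_k)/(j-k)$. Hence, for real $\tau$,
\[
|\Psi|^2=\nu+\sum_{j\ne k}\operatorname{Re}(\psi_k^*\psi_j)\,\omega_j\omega_k
=\nu+2\omega\sum_j\omega_j\sum_{k\ne j}\frac{\operatorname{Re}(\psi_k^*\psi_j)}{j-k}=\nu,
\]
by \eqref{eq:critical}. So $w=H(\Psi)$ is a real polynomial of degree at most $2\ell-2$ with $|w|=\nu$, and $w(j)=H(\omega_j(j)\psi_j)=\nu(j)u_j$.

Now let all $u_j$ equal $u$, and let $w$ be any polynomial with the stated properties. Then $\nu-u^\top w$ is nonnegative on $\R$ and vanishes at $1,\ldots,\ell$, so each of these zeros is at least double. Its degree is at most $2\ell-2$, so it is identically zero. Thus $u^\top w=|w|$, which gives $w=\nu u$.
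\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complexity}]
\textbf{Upper bounds.} To find a basis of $\cV$ or $\cU$, start from the initial vector and repeatedly adjoin an image of a basis vector under a defining map, as long as this enlarges the span. Each basis vector is the result of fewer than $d^2$ applications of these maps, so it has polynomial bit length. Thus B1 can be tested, and $Q_1,\ldots,Q_\rho$ can be computed, in polynomial time. Theorem~\ref{thm:explicit}(a) now settles $\mathrm{ID}_1$.

For general $m$, condition B2 fails if and only if there exist $S_j$ and $\tilde G_k$ such that $\sum_j\tr(S_j^2)>0$ and \eqref{eq:biform} equals $\sum_k(y^\top\tilde G_kx)^2$. Comparing coefficients gives a polynomial system of polynomial size. Hence $\mathrm{ID}_m\in\forall\R$.

\textbf{Hardness for $m=2$.} The subset sum problem asks whether some subfamily of given positive integers $\beta_1,\ldots,\beta_k$ has a given sum $T$. It is NP-complete \cite{karp}. Let $B=\sum_j\beta_j$. We may assume that $0<T<B$ and that no $\beta_j$ equals $T$ or $B-T$, since the other instances are trivial. Put $n=k+2$ and
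\[
(\alpha_1,\ldots,\alpha_n)=(\beta_1,\ldots,\beta_k,-T,T-B).
\]
Then $\sum_j\alpha_j=0$, and $\alpha_j\ne-\alpha_l$ for all $j,l$. Let $L$ consist of the real polynomials of degree at most $n$ whose coefficient of $\tau^{n-1}$ vanishes. Put
\[
f(\tau)=\prod_{j=1}^n(\tau+i\alpha_j),\qquad v=(\operatorname{Re}f,\operatorname{Im}f)\in L^2.
\]
Identify $\tilde v=(\tilde v_1,\tilde v_2)$ with $g=\tilde v_1+i\tilde v_2$. The equality $|\tilde v|=|v|$ means $g\bar g=\prod_j(\tau^2+\alpha_j^2)$. By unique factorization, it holds if and only if
\[
g=\zeta\prod_{j=1}^n(\tau+i\varepsilon_j\alpha_j)\qquad\text{with }|\zeta|=1,\ \varepsilon_j\in\{\pm1\}.
\]
Such a $\tilde v$ is in $L^2$ exactly when $\sum_j\varepsilon_j\alpha_j=0$. It is in the $O(2)$-orbit of $v$ exactly when $g=\zeta f$ or $g=\zeta\bar f$. Because $\alpha_j\ne-\alpha_l$, this happens exactly when all $\varepsilon_j$ are equal.

So $|\mathcal R(v)|>1$ if and only if the $\alpha_j$ can be split into two nonempty groups, each of sum zero. Each group must contain exactly one of the two negative entries. Such a split therefore exists if and only if some subfamily of the $\beta_j$ has sum $T$. By Lemma~\ref{lem:encoding}, subset sum reduces to the complement of $\mathrm{ID}_2$.

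\textbf{Hardness for $m\geqslant3$.} Call a graph \emph{realizable} if its vertices $a$ can be assigned points $\pi_a\in\R^2$, not necessarily distinct, with $|\pi_a-\pi_b|=1$ for every edge $ab$. Deciding realizability is $\exists\R$-complete \cite{schaefer}.

Take a graph with edge set $E$, orient its edges, and put $M=2|E|+1$ and $\ell=2M$. Introduce variables $\pi_a$ for the vertices, and two further variables $\eta$ and $o$. Let $y_1,\ldots,y_M$ be the linear expressions
\begin{equation}\label{eq:y}
\eta,\qquad \pi_a-\pi_b\quad(ab\in E),\qquad
\tfrac35(\pi_a-\pi_b)+\tfrac45\eta\quad(ab\in E).
\end{equation}
Let $L_0\subseteq\R^\ell$ be the subspace of all tuples
\begin{equation}\label{eq:u}
(o+y_1,\ldots,o+y_M,\ o-y_1,\ldots,o-y_M)
\end{equation}
obtained from real values of the variables. Call a tuple of unit vectors $u_1,\ldots,u_\ell\in\R^3$ \emph{admissible} if each of its three coordinate sequences lies in $L_0$. Equivalently, it has the form \eqref{eq:u} with $\pi_a,\eta,o\in\R^3$.

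We claim that a nonconstant admissible tuple exists if and only if the graph is realizable. Given a realization in $\R^2\times\{0\}$, take $\eta=e_3$ and $o=0$. All $y_j$ are then unit vectors, and \eqref{eq:u} is nonconstant. Conversely, an admissible tuple satisfies $|y_j|^2=1-|o|^2$ for all $j$, by the parallelogram law. If the tuple is nonconstant, this common value is positive. After rescaling $\eta$ and the $\pi_a$, all vectors in \eqref{eq:y} have length one. The third group then forces $\eta^\top(\pi_a-\pi_b)=0$ for every edge. Projecting the $\pi_a$ onto $\eta^\perp$ gives a realization. This proves the claim.

Now put $n=2\ell-2$ and
\[
L=\big\{f:\ \deg f\leqslant n,\ \ (f(j)/\nu(j))_{j=1}^\ell\in L_0\big\},\qquad v=(\nu,0,0).
\]
Since $L_0$ contains the constant tuples, $v\in L^3$. The coefficients of $\nu$ have $O(\ell\log\ell)$ bits, and rational equations for $L$ can be found in polynomial time by linear algebra.

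If $\tilde v\in L^3$ and $|\tilde v|=\nu$, then the tuple $u_j=\tilde v(j)/\nu(j)$ is admissible. If the graph is not realizable, this tuple is constant. Lemma~\ref{lem:sphere} then gives $\tilde v=\nu u$ for a unit vector $u$, so $|\mathcal R(v)|=1$. If the graph is realizable, apply Lemma~\ref{lem:sphere} to a nonconstant admissible tuple. The resulting $w$ lies in $L^3$, satisfies $|w|=\nu$, and is not of the form $\nu u$. So $|\mathcal R(v)|>1$.

Lemma~\ref{lem:encoding} with $r=3$ now produces, in polynomial time and for any fixed $m\geqslant3$, an SDE whose generator is identifiable if and only if the graph is not realizable. Hence $\mathrm{ID}_m$ is $\forall\R$-hard. In both reductions, the additional properties stated in the theorem come from Lemma~\ref{lem:encoding}.
\end{proof}

\end{document}
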